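\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title{Sharp Ranges for the Cauchy Integral and for\\ Fractional Sobolev Spaces on Quasicircles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a quasicircle of Assouad dimension $h(\Gamma)$. For $0<s<1$, let $\cH^s(\Gamma)$ be the space of functions whose harmonic extension $u$ to both sides satisfies $\iint|\nabla u|^2d(z,\Gamma)^{1-2s}<\infty$. Wei and Zinsmeister proved that the Cauchy integral is bounded on this space if $|1-2s|<2-h(\Gamma)$. We show that this condition is also necessary when $s\le\sqrt2-\frac12$. It is not necessary for all $s$: on the von Koch snowflake, $\cH^s(\Gamma)$ contains only constants when $s$ is close to $1$. On quasicircles that are Ahlfors regular of dimension $d$, we solve the jump problem for every $s<1/2$ except $s=(d-1)/2$, where it is not solvable.

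For each chord-arc curve we then determine the values of $s$ for which $\cH^s(\Gamma)$ is the Douglas space $H^s(\Gamma)$. Equality holds on all chord-arc curves exactly when $|1-2s|\le\tau_0$, where $B(-\tau_0)=1-\tau_0$ and $B$ is the universal integral means spectrum. This range contains $[\frac32-\sqrt2,\sqrt2-\frac12]$. The corresponding result is proved for all exponents $1<p<\infty$.

\medskip
\noindent\textbf{Keywords:} Cauchy integral, fractional Sobolev spaces, quasicircles, chord-arc curves, integral means spectrum

\noindent\textbf{Mathematics Subject Classification 2020:} 42B20, 46E35, 30C62, 31A05
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Gamma$ be a bounded Jordan curve with interior and exterior domains $\Omega_i$ and $\Omega_e$. The jump problem consists in writing a function $f$ on $\Gamma$ as
$$f=F_i|_\Gamma-F_e|_\Gamma,$$
with $F_{i,e}$ holomorphic in $\Omega_{i,e}$. On a smooth curve the Cauchy integral does this, by the Sokhotski--Plemelj formula. Following Calder\'on, one asks whether the two pieces stay in the function space of $f$. For $L^2$ this was settled by Coifman--McIntosh--Meyer \cite{CMM} and David \cite{Dav}. H\"older classes on quasicircles were treated by Zinsmeister \cite{Zi} and Astala \cite{Ast}. We are concerned with the fractional Sobolev spaces studied by Wei and Zinsmeister \cite{WZ1}.

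Let $\Gamma$ be a quasicircle and $0<s<1$. Put
$$t=1-2s,\qquad \delta(z)=d(z,\Gamma),\qquad \|g\|_t^2=\iint_{\C\setminus\Gamma}|g|^2\delta^t\,dA .$$
We write $\cP f$ for the harmonic extension of $f$ to both sides, harmonic also at $\infty$, and $D(\Gamma)=C_c^\infty(\C)|_\Gamma$. The space $\cH^s(\Gamma)$ is taken modulo constants and has the norm $\|\nabla\cP f\|_t$. For $s>1/2$ it consists of the continuous functions of finite norm, and for $s\le1/2$ it is the completion of $D(\Gamma)$. If $\Gamma$ is rectifiable, $H^s(\Gamma)$ is defined by the Douglas norm, whose square is
$$\iint_{\Gamma\times\Gamma}\frac{|f(z)-f(\zeta)|^2}{|z-\zeta|^{1+2s}}\,|dz||d\zeta| .$$

Call $V$ \emph{admissible} if it is continuous, compactly supported and in $W^{1,2}(\C)$. The Cauchy integral $\cC V$ is the function equal to $F_{i,e}$ in $\Omega_{i,e}$, where
$$F_i(z)=-\frac1\pi\iint_{\Omega_e}\frac{\bar\partial V(\zeta)}{\zeta-z}\,dA(\zeta),\qquad
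F_e(z)=\frac1\pi\iint_{\Omega_i}\frac{\bar\partial V(\zeta)}{\zeta-z}\,dA(\zeta).$$
It depends only on $V|_\Gamma$. As in \cite{WZ1}, the \emph{Plemelj--Calder\'on property} for $\cH^s(\Gamma)$ is the inequality
\begin{equation}\label{PC}
\|(\cC V)'\|_t\le C\|\nabla\cP V\|_t\qquad(V\text{ admissible}).
\end{equation}
Let $h(\Gamma)\in[1,2)$ be the Assouad dimension of $\Gamma$. It is the infimum of the numbers $d$ for which the upper bound holds in
\begin{equation}\label{dset}
c\,r^d\eps^{2-d}\le|\{\delta<\eps\}\cap D(x,r)|\le C\,r^d\eps^{2-d}\qquad(x\in\Gamma,\ 0<\eps\le r\le\diam\Gamma).
\end{equation}

It is proved in \cite{WZ1} that \eqref{PC} holds when
\begin{equation}\label{range}
\frac{h(\Gamma)-1}2<s<\frac{3-h(\Gamma)}2 .
\end{equation}
It is also proved there that $\cH^s(\Gamma)=H^s(\Gamma)$ for all $s$ if $\Gamma$ is chord-arc and the derivatives of its Riemann maps are $A_2$ weights in modulus. The sequel \cite{WZ2} treats exponents $1<p<\infty$. For $p=2$ and arbitrary chord-arc curves it gives equality when $1/2\le s<3/4$. The general theory of Barton, Mayboroda and Pacati \cite{BMP}, used with Beurling's H\"older exponent $1/2$, gives the corresponding interior estimate for $1/4<s<3/4$. Our aim is to find the exact limits of the two theorems of \cite{WZ1}.

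We need one more exponent. Let $\varphi$ map the unit disk $\D$ conformally onto a bounded quasidisk $\Omega$. For an arc $I\subset\T$ with centre $\zeta_I$ and normalized length $|I|$, put $z_I=(1-|I|)\zeta_I$. For $q\in\mathbb R$ define, with dyadic arcs $I$ and $J$,
\begin{equation}\label{bdef}
\Sigma_n(q)=\sup_I\sum_{J\subset I,\ |J|=2^{-n}|I|}\frac{|J||\varphi'(z_J)|^q}{|I||\varphi'(z_I)|^q},
\qquad b_\Omega(q)=\lim_{n\to\infty}\frac{\log_2\Sigma_n(q)}n .
\end{equation}
This is a scale-invariant form of the integral means spectrum $\beta_\varphi(q)$, the growth exponent of $\int_\T|\varphi'(r\zeta)|^q|d\zeta|$ in $1/(1-r)$. Let $B(q)$ be the supremum of $\beta_\varphi(q)$ over all bounded univalent maps. Define $\tau(\Omega)$ and $\tau_0$ in $(0,1]$ by
$$b_\Omega(-\tau(\Omega))=1-\tau(\Omega),\qquad B(-\tau_0)=1-\tau_0 .$$
The domain $\Omega_e$ is first made bounded by an inversion, and we set $\tau(\Gamma)=\min(\tau(\Omega_i),\tau(\Omega_e))$. Section 2 shows that
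\begin{equation}\label{tau}
2\sqrt2-2\le\tau_0<\tau(\Gamma)\le1 .
\end{equation}
The numerical bound comes from the recent estimate of Binder, Ivrii, Prause and Smirnov \cite{BIPS}.

In Section 3 we prove the following Sobolev counterpart of Astala's theorem on H\"older classes.

\begin{theo}\label{A}
Let $\Gamma$ be a quasicircle and $0<s<1$.
\begin{enumerate}
\item[\rm(1)] The inequality $\|(\cC V)'\|_t\le C\|\nabla V\|_t$ holds for all admissible $V$ if and only if \eqref{range} holds.
\item[\rm(2)] Suppose that $s\le\sqrt2-\frac12=0.914\ldots$, or more generally that $2s-1<\tau(\Gamma)$. Then the Plemelj--Calder\'on property holds for $\cH^s(\Gamma)$ if and only if \eqref{range} holds.
\end{enumerate}
\end{theo}

One would expect (2) to be true for every $s$. In Section 4 we show that it is not. Following Bishop and Jones \cite{BJ}, call $\Gamma$ \emph{wiggly} if there is $c>0$ with this property: for $x\in\Gamma$, $r\le\diam\Gamma$ and every line $L$, some point of $\Gamma\cap\overline D(x,r)$ is at distance at least $cr$ from $L$.

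\begin{theo}\label{B}
If $\Gamma$ is a wiggly quasicircle, then $\cH^s(\Gamma)$ contains only constants for all $s$ close enough to $1$.
\end{theo}

The von Koch snowflake is wiggly, and $h(\Gamma)=\log4/\log3$. On this curve \eqref{PC} holds for $0.131\le s\le0.869$, fails for $s\le0.130$ and for $0.870\le s\le0.914$, and holds trivially near $s=1$.

One may also ask for the decomposition without insisting on the Cauchy integral. Say that \emph{the jump problem is solvable} if each $f\in\cH^s(\Gamma)$ is the jump of a function $F$ holomorphic off $\Gamma$ with $\|F'\|_t\le C\|f\|_{\cH^s(\Gamma)}$. For $s\ge1/2$ the decomposition is unique \cite{LS,WZ1}, so this is the same as \eqref{PC}. For $s<1/2$ the jump is understood in the Sobolev sense: the function equal to $\cP f-F$ in $\Omega_i$ and to $-F$ in $\Omega_e$ must be a limit of functions of $C_c^\infty(\C)$ in the seminorm $\|\nabla\cdot\|_t$. Here one can go beyond \eqref{range}.

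\begin{theo}\label{J}
Let $\Gamma$ be a quasicircle and $0<s<1/2$.
\begin{enumerate}
\item[\rm(1)] If the lower bound in \eqref{dset} holds and $s<(d-1)/2$, the jump problem is solvable.
\item[\rm(2)] If both bounds in \eqref{dset} hold, it is solvable if and only if $s\ne(d-1)/2$.
\end{enumerate}
\end{theo}

Section 5 settles the comparison of the two spaces on chord-arc curves. Equality includes equivalence of norms. See Theorem \ref{Cp} for the version with exponent $p$.

\begin{theo}\label{C}
Let $0<s<1$.
\begin{enumerate}
\item[\rm(1)] For a chord-arc curve $\Gamma$, $\cH^s(\Gamma)=H^s(\Gamma)$ if and only if $|1-2s|<\tau(\Gamma)$.
\item[\rm(2)] Equality holds for all chord-arc curves if and only if $|1-2s|\le\tau_0$. In particular it always holds for $\frac32-\sqrt2\le s\le\sqrt2-\frac12$.
\end{enumerate}
\end{theo}

Some questions remain open. We have no criterion for \eqref{PC} when $2s-1\ge\tau(\Gamma)$ and \eqref{range} fails. Theorem \ref{J} is complete only for curves satisfying both bounds in \eqref{dset}. The numerical value of $\tau_0$ is unknown.

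\medskip
\noindent\textbf{Conventions:} We normalize $\diam\Gamma=1$, and $r_0$ is a small constant depending on $\Gamma$. The symbols $\lesssim$ and $\approx$ hide constants that may depend on the curve and the exponents. We write $\chi_{i,e}$ for the indicator of $\Omega_{i,e}$, and $\cB$ for the Beurling operator. Riemann maps of quasidisks are extended to quasiconformal, hence quasisymmetric, homeomorphisms of $\C$; see \cite{AIM}.

\section{Harmonic extension on quasidisks}

In this section $\Omega=\varphi(\D)$ is a bounded quasidisk. The exterior domain is reduced to this case by the map $1/(z-z_0)$ with $z_0\in\Omega_i$. That map has bounded distortion on bounded subsets of $\overline{\Omega_e}$. The gradient of a harmonic function near $\infty$ is controlled, through the maximum principle, by its values on a large annulus. So the weighted energies of harmonic functions, and of functions supported in $\{\delta\le1\}$, change only by bounded factors.

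\subsection{The uniform spectrum}
Put $\ell(I)=|I||\varphi'(z_I)|$ and $W_I=\{r\zeta:\zeta\in I,\ |I|/2<|r-1|\le|I|\}$. By Koebe's theorem and quasisymmetry there is $\kappa>0$ such that
\begin{equation}\label{qs}
\ell(I)\approx\diam\varphi(I),\qquad \delta\circ\varphi\approx\ell(I)\ \text{ on }W_I,\qquad \ell(J)\lesssim(|J|/|I|)^\kappa\ell(I)\ \text{ for }J\subset I .
\end{equation}
Since $\Sigma_{n+m}\le\Sigma_n\Sigma_m$, the limit in \eqref{bdef} exists and $\Sigma_n(q)\ge2^{nb_\Omega(q)}$. The function $b_\Omega$ is convex and vanishes at $0$. Taking $I=\T$ shows that $b_\Omega\ge\beta_\varphi\ge0$, and \eqref{qs} gives $b_\Omega(q)\le q$ for $q\ge0$. Hence $\tau\mapsto b_\Omega(-\tau)+\tau$ is continuous and strictly increasing on $[0,1]$, and $\tau(\Omega)$ is well defined. The same applies to $B$ and $\tau_0$.

We use three facts about $B$.
\begin{enumerate}
\item[(a)] $B(q)$ is the supremum of $\beta_\varphi(q)$ over maps onto bounded quasidisks. This is Makarov's fractal approximation \cite{Mak}; see \cite[Section 1]{Jin} for this formulation.
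\item[(b)] For each such map and $q\ne0$, $\beta_\varphi(q)<B(q)$ (Jin \cite{Jin}).
\item[(c)] $B(q)\le q^2/4$ for $|q|\le2$ \cite{BIPS}. This extends the results $B(-2)=1$ and $B(-1)<1/4$ of \cite{OAI}.
\end{enumerate}

\begin{prop}\label{uni}
For every bounded quasidisk $\Omega$ and $q<0$ we have $b_\Omega(q)<B(q)$.
\end{prop}
\begin{proof}
Let $b=b_\Omega(q)$. By (b) it suffices to find a map $\Phi$ onto a bounded quasidisk with $\beta_\Phi(q)\ge b$. For each $k\ge1$ there is a dyadic arc $I_k$, with $|I_k|\le2^{-10}$, for which the sum in \eqref{bdef} with $n=k^2$ is $\gtrsim2^{nb}$. To find it, take a nearly extremal arc for $n+10$ and pass to its best subarc of the tenth generation.

Choose dyadic arcs $I_k'$ of length $2^{-k-10}$ such that the concentric disks $D_k$ of radius $10|I_k'|$ are disjoint. A rotated branch $A_k$ of $z^{|I_k|/|I_k'|}$ maps $I_k'$ onto $I_k$. It is univalent on $D_k$, and $|A_k'|\approx|I_k|/|I_k'|$ there. Let $\Phi$ be the quasiconformal homeomorphism of $\C$ fixing $0$ and $1$ whose Beltrami coefficient is that of $\varphi\circ A_k$ on each $D_k$, and $0$ elsewhere. It is conformal in $\D$.

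The map $\Phi\circ(\varphi\circ A_k)^{-1}$ is conformal on $\varphi(A_kD_k)$, and $\varphi(A_k(\frac12D_k))$ has bounded hyperbolic diameter in that domain. Koebe's theorem therefore gives, for dyadic $J'\subset I_k'$ and $J=A_k(J')$,
$$|\Phi'(z_{J'})/\Phi'(z_{I_k'})|\approx|\varphi'(z_J)/\varphi'(z_{I_k})| .$$
It also gives $\bigl|\log|\Phi'(z_{I_k'})|\bigr|\lesssim k$. So the sum of $|J'||\Phi'(z_{J'})|^q$ over the dyadic arcs of length $2^{-k^2-k-10}$ is at least $2^{k^2b-Ck}$. Hence $\beta_\Phi(q)\ge b$.
\end{proof}

Proposition \ref{uni} gives $\tau(\Gamma)>\tau_0$. By (c), $1-\tau_0\le\tau_0^2/4$. This proves \eqref{tau}.

\subsection{The Bergman projection}
The use of B\'ekoll\'e--Bonami weights here was suggested at the end of \cite{WZ1}. For unweighted spaces, the link between the Bergman projection and Brennan's problem is due to Hedenmalm \cite{Hed}. Let $P_\Omega$ be the Bergman projection of $\Omega$. If $V\in W^{1,2}(\Omega)\cap C(\overline\Omega)$, then $V-\cP V\in W_0^{1,2}(\Omega)$, so $\partial(V-\cP V)$ is orthogonal to holomorphic functions. Thus
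\begin{equation}\label{proj}
\partial\cP V=P_\Omega(\partial V).
\end{equation}

\begin{prop}\label{berg}
Let $1<p<\infty$, $p'=p/(p-1)$, $0<s<1$ and $a=(1-s)p-1$. Then $P_\Omega$ is bounded on $L^p(\Omega,\delta^a)$ if and only if
\begin{equation}\label{cond}
b_\Omega(1-sp)<(1-s)p\qquad\text{and}\qquad b_\Omega(1-(1-s)p')<sp' .
\end{equation}
In that case, for $V$ as above,
\begin{equation}\label{almost}
\iint_\Omega|\nabla\cP V|^p\delta^a\,dA\lesssim\iint_\Omega|\nabla V|^p\delta^a\,dA .
\end{equation}
For $p=2$, condition \eqref{cond} means $|t|<\tau(\Omega)$.
\end{prop}
\begin{proof}
The map $g\mapsto(g\circ\varphi)\varphi'$ intertwines $P_\Omega$ and $P_\D$. It carries $L^p(\Omega,\delta^a)$ onto $L^p(\D,w)$, where
$$w=|\varphi'|^{1-sp}(1-|z|)^{(1-s)p-1},\qquad w^{1-p'}=|\varphi'|^{1-(1-s)p'}(1-|z|)^{sp'-1}.$$
By \cite{BB}, $P_\D$ is bounded on $L^p(w)$ if and only if
$$\iint_{Q_I}w\cdot\Bigl(\iint_{Q_I}w^{1-p'}\Bigr)^{p-1}\lesssim|I|^{2p}$$
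for all Carleson boxes $Q_I$. Both weights are essentially constant on the top half of $Q_I$. So the condition says that each of the two integrals is bounded by a constant times the contribution of the top half. It suffices to check this on dyadic arcs.

For a weight $|\varphi'|^q(1-|z|)^{\alpha-1}$, put $m(I)=|I|^{1+\alpha}|\varphi'(z_I)|^q$. The condition becomes
$$M(I):=\sum_{J\subset I}m(J)\le Cm(I).$$
It holds if $b_\Omega(q)<\alpha$. Conversely, if it holds, the values of $M$ on the two halves of $I$ add up to $M(I)-m(I)\le(1-1/C)M(I)$. Iterating gives $2^{-n\alpha}\Sigma_n(q)\le C(1-1/C)^n$, so $b_\Omega(q)<\alpha$. This proves the equivalence.

Inequality \eqref{almost} follows from \eqref{proj} applied to $V$ and $\overline V$. For $p=2$ the conditions read $b_\Omega(\pm t)<1\pm t$, and the one with nonnegative argument always holds.
\end{proof}

\section{The Cauchy integral on quasicircles}

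Put $\alpha=|t|$ and assume $t\ne0$. Astala \cite{Ast} showed that for a quasicircle
$$\delta^{-\alpha}\in A_2\iff\delta^{-\alpha}\in A_1\iff\alpha<2-h(\Gamma),$$
and the last condition is \eqref{range}. We have $F_i'=\cB(\chi_e\bar\partial V)$ and $F_e'=-\cB(\chi_i\bar\partial V)$, and $V$ may be replaced by $\cP V$ in these formulas. As in \cite{WZ1}, the weighted bound for $\cB$ \cite{CoF} gives the sufficiency in both parts of Theorem \ref{A}, including the case $t=0$.

For the necessity it is enough to prove
\begin{equation}\label{A1}
\iint_{D(x,r)}\delta^{-\alpha}\,dA\lesssim r^{2-\alpha}\qquad(x\in\Gamma,\ r\le r_0).
\end{equation}
Indeed, \eqref{A1} extends to all $r$ by covering. It then gives the $A_1$ condition, which is trivial on disks far from $\Gamma$.

\subsection{Test functions}
For $z\notin\Gamma$ outside the support of $V$ we have $\cB(\bar\partial V)(z)=0$. Hence, on either side,
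$$(\cC V)'(z)=\frac1\pi\iint_{\Omega_i}\frac{\bar\partial V(\zeta)}{(\zeta-z)^2}\,dA(\zeta).$$
Suppose that $V$ is supported in $D(x,Cr)$ and that $\iint|\nabla V|\le C|m|$, where $m=\iint_{\Omega_i}\bar\partial V$. Freezing the kernel at $\zeta=x$ gives a constant $M\ge2$, depending only on $C$, such that
\begin{equation}\label{far}
|(\cC V)'(z)|\ge\frac{|m|}{2\pi|z-x|^2}\qquad(|z-x|\ge Mr).
\end{equation}

\begin{lem}\label{bump}
For $y\in\Gamma$ and $\eps\le1$ there is $v\in C_c^\infty(D(y,\eps))$ with $|\nabla v|\lesssim1$ and $\iint_{\Omega_i}\bar\partial v=\eps^2$.
\end{lem}
\begin{proof}
The disk $D(y,\eps)$ contains disks $D(a,c\eps)\subset\Omega_i$ and $D(a',c\eps)\subset\Omega_e$. Let $\theta\ge0$ be a standard bump of height $1$ on $D(0,c\eps)$, and $e=(a'-a)/|a'-a|$. The real function $v_0(z)=\int_0^{|a'-a|}\theta(z-a-\lambda e)\,d\lambda$ has bounded gradient. Its derivative in the direction $e$ is $\theta(z-a)-\theta(z-a')$. So $|\iint_{\Omega_i}\bar\partial v_0|\ge\frac12\iint\theta\gtrsim\eps^2$, and a bounded multiple of $v_0$ will do.
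\end{proof}

When $\delta^{-\alpha}$ is not locally integrable, smooth functions may have infinite energy. The next lemma repairs this.

\begin{lem}\label{flat}
Let $0<\alpha<1$, $\eps\le r_0$, and let $\phi$ be a function with $|\nabla\phi|\lesssim1$. Let $\{y_j\}$ be a maximal $\eps$-separated subset of $\Gamma$. Let $N$ be the number of disks $D(y_j,C\eps)$ that meet the support of $\phi$, and $Y$ their union. There is a continuous $\phi_\eps\in W^{1,2}_{\rm loc}$, equal to $\phi$ off $Y$, such that
$$\nabla\phi_\eps=(1-\zeta)\nabla\phi+e,\qquad \|e\|_{-\alpha}^2\lesssim N\eps^{2-\alpha},\qquad \iint|\nabla(\phi_\eps-\phi)|\lesssim N\eps^2 .$$
Here $e$ vanishes off $Y$, $0\le\zeta\le1$, $\zeta=1$ on $\{\delta<\eps\}$ and $\zeta=0$ on $\{\delta>C\eps\}$.
\end{lem}
\begin{proof}
We first construct, for $y\in\Gamma$, a continuous $\eta\in W^{1,2}$ with
\begin{equation}\label{cut}
\chi_{D(y,2\eps)}\le\eta\le\chi_{D(y,C\eps)},\qquad\|\nabla\eta\|_{-\alpha}^2\lesssim\eps^{-\alpha}.
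\end{equation}
Let $\varphi$ be the Riemann map of $\Omega_i$. Choose an arc $I$ with $\ell(I)\approx\eps$ such that $\varphi^{-1}(D(y,2\eps))$ lies in $\{r\xi:\xi\in\frac12I,\ |r-1|\le|I|/8\}$.

A continuum of diameter $\ell$ carries a probability measure giving each set $A$ mass at most $\diam A/\ell$: lift normalized length from the projection onto a diameter. Apply this to the images of the two components of $3I\setminus I$, and pull back. We get probability measures $\nu_\pm$ on these components such that $\nu=\nu_++\nu_-$ satisfies $\nu(J)\lesssim\ell(J)/\eps$.

Let $f$ be the continuous primitive of $\nu_--\nu_+$ that equals $1$ on $I$ and $0$ off $3I$. Let $\eta_0(re^{i\vartheta})$ be the mean of $f$ over $[\vartheta-|r-1|,\vartheta+|r-1|]$, multiplied by a smooth radial cutoff equal to $1$ for $|r-1|\le|I|/8$ and to $0$ for $|r-1|\ge|I|/4$. On $W_J$ we have $|\nabla\eta_0|\lesssim\nu(3J)/|J|$, apart from a term $O(1/|I|)$ on boundedly many boxes with $|J|\approx|I|$.

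Put $\eta=\eta_0\circ\varphi^{-1}$. Use the quasi-invariance of the Dirichlet integral and \eqref{qs}. Summing over the dyadic $J$ with $|J|\le|I|$ that meet $4I$,
$$\|\nabla\eta\|_{-\alpha}^2\lesssim\eps^{-\alpha}+\sum_J\nu(3J)^2\ell(J)^{-\alpha}\lesssim\eps^{-\alpha}+\eps^{-1}\sum_J\nu(3J)\ell(J)^{1-\alpha}\lesssim\eps^{-\alpha}.$$
The last step holds because the masses $\nu(3J)$ of one generation have bounded sum, while $\ell(J)/\eps$ decays geometrically with the generation. This proves \eqref{cut}.

Let $\eta_j$ be the function \eqref{cut} for $y_j$. Put $\zeta_j=\eta_j\prod_{k<j}(1-\eta_k)$ and $\zeta=\sum\zeta_j=1-\prod(1-\eta_j)$. Define
$$\phi_\eps=\phi+\sum_j\zeta_j\,(\phi(y_j)-\phi).$$
Then $e=\sum_j(\phi(y_j)-\phi)\nabla\zeta_j$. By bounded overlap, $|e|\lesssim\eps\sum_j|\nabla\eta_j|$ on $Y$. The first estimate follows from \eqref{cut}, and the second from the first by Cauchy--Schwarz.
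\end{proof}

\subsection{Proof of Theorem \ref{A} for $s<1/2$}
Here $\alpha=t$. Fix $x\in\Gamma$ and $r\le r_0$, and a subarc $K$ of $\Gamma$ with $\Gamma\cap D(x,2r)\subset K\subset D(x,Cr)$. For $k\ge0$ let $\eps_k=2^{-k}r$. Take a maximal $\eps_k$-separated subset of $K$, of cardinality $N_k$. Let $V_k$ be the sum of the bumps of Lemma \ref{bump}, of radius $\eps_k$, centred at its points. We claim that for each $t'\in[0,1)$,
\begin{equation}\label{layer}
\|\nabla V_k\|_{t'}^2+\|\nabla\cP V_k\|_{t'}^2\lesssim N_k\eps_k^{2+t'} .
\end{equation}

Drop the index $k$ and write $u=\cP V$ and $d_K=d(\cdot,K)\ge\delta$. The bound for $V$ is clear. By Dirichlet's principle, the set $\{d_K<2\eps\}$ contributes at most $(2\eps)^{t'}\iint|\nabla V|^2\lesssim N\eps^{2+t'}$ to $\|\nabla u\|_{t'}^2$. Since $t'<1$, the claim will follow by dyadic summation from
\begin{equation}\label{shell}
\iint_{\rho\le d_K\le2\rho}|\nabla u|^2\lesssim N\eps^3/\rho\qquad(\rho\ge2\eps).
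\end{equation}
The function $u$ vanishes on $\Gamma\cap\{d_K\ge\eps\}$. So Caccioppoli's inequality bounds the left side by $C\rho^{-2}\iint_{\rho/2\le d_K\le4\rho}|u|^2$. There are three cases.

If $\rho\le r$, we use $|u|\lesssim\eps$. Since $K$ is connected, a disk of radius $2\rho$ centred on $K$ contains $\gtrsim\rho/\eps$ points of the net. Hence $|\{d_K\le4\rho\}|\lesssim N\eps\rho$, which gives \eqref{shell}. The same count shows that $r\lesssim N\eps$.

If $r<\rho\le2$, Beurling's estimate for harmonic measure \cite[Chapter III]{GM} gives $|u|^2\lesssim\eps^2r/\rho$ on the shell. The shell has area $\lesssim\rho^2$, and \eqref{shell} follows.

If $\rho>2$, harmonicity at $\infty$ and the preceding bound give $|\nabla u|^2\lesssim\eps^2r\rho^{-4}$, which is enough. This proves \eqref{layer}.

Now put
$$V=\sum_{k\le n}\eps_k^{-t}V_k,\qquad \mu_k=N_k\eps_k^{2-t},\qquad m=\sum_{k\le n}\mu_k=\iint_{\Omega_i}\bar\partial V .$$
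Choose $\eta>0$ with $t\pm\eta\in(0,1)$, and let $u_k=\eps_k^{-t}\cP V_k$. For $j\le k$, Cauchy--Schwarz and \eqref{layer} give
$$\iint|\nabla u_j||\nabla u_k|\delta^t\le\|\nabla u_j\|_{t-\eta}\|\nabla u_k\|_{t+\eta}\lesssim2^{-(k-j)\eta/2}\sqrt{\mu_j\mu_k}.$$
Hence $\|\nabla\cP V\|_t^2\lesssim m$. In the same way $\|\nabla V\|_t^2\lesssim m$.

On the other hand $\iint|\nabla V|\lesssim m$, so \eqref{far} applies. Since $\Gamma$ is porous, the annulus $Mr\le|z-x|\le2Mr$ contains a disk of radius $\approx r$ on which $\delta\approx r$. Thus $\|(\cC V)'\|_t^2\gtrsim m^2r^{t-2}$.

Either inequality of Theorem \ref{A} now gives $m\lesssim r^{2-t}$, uniformly in $n$. Since $\iint_{D(x,r)}\delta^{-t}\lesssim\sum_k\mu_k$, we obtain \eqref{A1}. Note that only functions in $C_c^\infty(\C)$ were used. \qed

\subsection{Proof of Theorem \ref{A} for $s>1/2$}
Here $t=-\alpha$. Let $x\in\Gamma$, let $r$ be small, and let $v$ be the bump of Lemma \ref{bump} on $D(x,r)$. Apply Lemma \ref{flat} to $v$ with $\eps=\theta r$, and let $V=v_\eps$. Since $h(\Gamma)<2$, we have $N\eps^2\lesssim\theta^cr^2$ for some $c>0$. So for a small fixed $\theta$ the function $V$ is admissible, is supported in $D(x,2r)$, and satisfies
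$$\Bigl|\iint_{\Omega_i}\bar\partial V\Bigr|\ge\frac{r^2}2,\qquad\iint|\nabla V|\lesssim r^2,\qquad\|\nabla V\|_t^2\lesssim r^{2-\alpha}.$$
If $\alpha<\tau(\Gamma)$, then \eqref{almost} also gives $\|\nabla\cP V\|_t^2\lesssim r^{2-\alpha}$. By \eqref{tau} this is the case when $s\le\sqrt2-\frac12$.

In both parts of the theorem we therefore get $\|(\cC V)'\|_t^2\lesssim r^{2-\alpha}$. By \eqref{far},
$$\iint_{Mr\le|z-x|\le3Mr}\delta^{-\alpha}\,dA\lesssim r^{2-\alpha}.$$
Given $y\in\Gamma$, choose $x\in\Gamma$ with $|x-y|=2Mr$. The annulus then contains $D(y,r)$, and \eqref{A1} follows. \qed

\section{Fractional Sobolev spaces on snowflakes}

\subsection{The jump problem for $s<1/2$}
Let $0<t<1$. Let $\mathcal G$ be the closure in $L^2(\delta^t)$ of the gradients of functions in $C_c^\infty(\C)$. By definition, $f$ is the jump of $F$ when the gradient of $\chi_i\cP f-F$, taken off $\Gamma$, belongs to $\mathcal G$.

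If $f=V|_\Gamma$ with $V\in C_c^\infty(\C)$, then $f$ is the jump of $\cC V$. Indeed, $\chi_i(\cP V-V)\in W_0^{1,2}(\Omega_i)$, while $\chi_iV-\cC V$ is the Cauchy transform of $\chi_i\bar\partial V$. The latter is in $W^{1,2}_{\rm loc}$ and is $O(1/z)$ at $\infty$. Mollifying and cutting off shows that both gradients lie in $\mathcal G$.

The next estimate is similar in spirit to the Hardy inequalities for thick boundaries \cite{Leh}. Its point is that the weight need not be locally integrable.

\begin{prop}\label{korn}
Assume the lower bound in \eqref{dset}, and $2-d<t<1$. If $G,g\in L^2(\delta^{-t})$ satisfy $\bar\partial G=\partial g$ in $\C$, then $\|G\|_{-t}\lesssim\|g\|_{-t}$.
\end{prop}
\begin{proof}
Both functions lie in $L^2((1+|z|)^{-t})$, and this weight is in $A_2$. The function $G-\cB g$ is entire and lies in the same space, so it vanishes. Hence
\begin{equation}\label{top}
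\iint|G|^2(1+|z|)^{-t}\lesssim\|g\|_{-t}^2 .
\end{equation}

Fix $\eta>0$. We claim that there is $\theta\in(0,1)$ such that, for $x\in\Gamma$, $r\le1/2$ and $H$ holomorphic in $D(x,2r)$,
\begin{equation}\label{holo}
\iint_{D(x,r)}|H|^2\le\eta\iint_{D(x,2r)}|H|^2+\eta\,\theta^{-t}\iint_{D(x,2r)\cap\{\delta<\theta r\}}|H|^2 .
\end{equation}
Rescale so that $r=1$ and $\iint_{D(x,2)}|H|^2=1$. We may assume that the left side exceeds $\eta$. These functions form a normal family with no zero limit, and $\Gamma\cap\overline D(x,1)$ contains a continuum of diameter at least $1$. So $|H|\ge c_\eta$ on some disk $D(y,c_\eta)$ with $y\in\Gamma\cap\overline D(x,1)$. By \eqref{dset} the last term is at least $c'_\eta\theta^{2-d-t}$, which exceeds $1$ for small $\theta$. This proves \eqref{holo}.

Apply \eqref{holo} to $H=G-\cB(\chi_{D(x,2r)}g)$, and recall that $\cB$ is an isometry of $L^2(\C)$. Sum over a maximal $r/2$-separated set of points $x\in\Gamma$. With $A(r)=\iint_{\delta<r}|G|^2$ we obtain
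$$A(r/2)\le C\eta\bigl(A(2r)+\theta^{-t}A(\theta r)\bigr)+C_\eta\iint_{\delta<2r}|g|^2 ,$$
where $C$ is absolute. Integrate against $r^{-t-1}dr$ over $r\le1/2$, and use \eqref{top} for $r>1/2$. Since $\int_0^\infty A(r)r^{-t-1}dr=\|G\|_{-t}^2/t$, this gives
$$\|G\|_{-t}^2\le C\eta\|G\|_{-t}^2+C_\eta\|g\|_{-t}^2 .$$
The left side is finite, so it remains to take $\eta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{J}]
(1) We have $t>2-d$. We show that the map $\nabla W\mapsto\bar\partial W$ from $\mathcal G$ to $L^2(\delta^t)$ is onto, by checking that its adjoint is bounded below. Let $g\in L^2(\delta^{-t})$ satisfy $|\iint g\,\bar\partial W|\le\|\nabla W\|_t$ for all $W\in C_c^\infty(\C)$. By Hahn--Banach there are $g_1,g_2$ with $\|g_j\|_{-t}\lesssim1$ and
$$\iint g\,\bar\partial W=\iint(g_1\bar\partial W+g_2\partial W).$$
Thus $\bar\partial(g-g_1)=\partial g_2$, and Proposition \ref{korn} gives $\|g\|_{-t}\lesssim1$.

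Every element of $\mathcal G$ is a gradient on each side of $\Gamma$, being a local $L^2$ limit of gradients there. So for $f\in\cH^s(\Gamma)$ there is a function $W$ on $\C\setminus\Gamma$ with
$$\nabla W\in\mathcal G,\qquad\bar\partial W=\chi_i\bar\partial\cP f,\qquad\|\nabla W\|_t\lesssim\|f\|_{\cH^s(\Gamma)}.$$
Then $F=\chi_i\cP f-W$ is a solution.

(2) Now $h(\Gamma)=d$. The case $s<(d-1)/2$ is (1). The case $s>(d-1)/2$ follows from \eqref{PC} by density. Let $s=(d-1)/2$, so that $t=2-d$. We show that the decomposition is unique. Solvability would then give \eqref{PC} for $V\in C_c^\infty(\C)$, which was excluded in Section 3.2.

Let $F$ be holomorphic off $\Gamma$, with $\nabla F\in\mathcal G$. Take $g\in C_c^\infty(\C\setminus\Gamma)$ and let $\phi$ be its Cauchy transform, so that $\bar\partial\phi=g$. Apply Lemma \ref{flat} with $\alpha=t$. Then $\nabla\phi_\eps\in L^2(\delta^{-t})$. For small $\eps$ we have $\bar\partial\phi_\eps=g+e'$, where $e'$ is supported in $\{\delta\le C\eps\}$ and $\|e'\|_{-t}^2\lesssim N\eps^{d}\lesssim1$.

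The identity $\iint\partial W\,\bar\partial\phi_\eps=\iint\bar\partial W\,\partial\phi_\eps$ holds for $W\in C_c^\infty(\C)$, and extends to $\mathcal G$ by continuity. Hence $\iint F'(g+e')=0$, and
$$\Bigl|\iint F'g\Bigr|\lesssim\|F'\chi_{\{\delta\le C\eps\}}\|_t\longrightarrow0\qquad(\eps\to0).$$
Therefore $F'=0$.
\end{proof}

\subsection{The case of $s$ close to $1$}
Call $(\phi_+,\phi_-)$ a \emph{wiggly pair} if $\phi_\pm$ are quasiconformal homeomorphisms of $\C$ that map the upper and lower half-planes $\mathbb H_\pm$ conformally onto the two sides of one unbounded wiggly curve $\Lambda$. We write $\psi_\pm=\phi_\pm^{-1}$. A wiggly curve has no tangent at any point.

Given $x_n\in\Lambda$ and $r_n>0$, put
$$\phi_{\pm,n}(z)=\frac{\phi_\pm(\psi_\pm(x_n)+\lambda_n^\pm z)-x_n}{r_n},$$
with $\lambda_n^\pm>0$ chosen so that $|\phi_{\pm,n}(1)|=1$. By compactness of normalized $K$-quasiconformal maps, a subsequence converges locally uniformly, together with the inverses. The limit is a wiggly pair, which we call a blow-up.

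A bounded wiggly quasicircle $\Gamma$ has blow-ups in the same sense when $r_n\to0$. For these one uses the maps $(\varphi_{i,e}(\zeta_n(1+i\lambda_nz))-x_n)/r_n$, where $\varphi_{i,e}$ are the Riemann maps of the interior and exterior disks, $\varphi_e(\infty)=\infty$, and $\zeta_n=\varphi_{i,e}^{-1}(x_n)$.

\begin{lem}\label{rigid}
Let $(\phi_+,\phi_-)$ be a wiggly pair. Let $U$ be a real function of class $W^{1,2}$ near $x_0\in\Lambda$, with $\partial U=c_\pm(\psi_\pm')^{1/2}$ on the two sides. Then $c_+=c_-=0$.
\end{lem}
\begin{proof}
By symmetry we may suppose that $c_+\ne0$. The harmonic measures of the two sides of a Jordan curve without tangents are mutually singular \cite{BCGJ}. Hence there are arcs $\sigma_n\subset\Lambda$ shrinking to $x_0$ with $|\psi_-(\sigma_n)|/|\psi_+(\sigma_n)|\to0$. Blow up with $x_n\in\sigma_n$ and $r_n=\diam\sigma_n$. By quasisymmetry, $\lambda_n^-/\lambda_n^+\to0$.

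The functions $U_n(z)=(r_n\lambda_n^+)^{-1/2}U(x_n+r_nz)$ satisfy
$$\partial U_n=c_\pm(\lambda_n^\pm/\lambda_n^+)^{1/2}(\psi_{\pm,n}')^{1/2}.$$
For a set $A$ on the corresponding side, $\iint_A|\psi_{\pm,n}'|\le|A|^{1/2}|\psi_{\pm,n}(A)|^{1/2}$. So, after subtracting constants, a subsequence of $U_n$ converges weakly in $W^{1,2}_{\rm loc}(\C)$.

Denote the limits again by $U$ and $\phi_\pm$. The function $U\circ\phi_+$ belongs to $W^{1,2}_{\rm loc}$ and is constant on $\mathbb H_-$. On $\mathbb H_+$ it is harmonic, with $\partial(U\circ\phi_+)=c_+(\phi_+')^{1/2}$. By Schwarz reflection, $\phi_+'$ continues analytically across $\mathbb R$. The limit curve then has tangents, a contradiction.
\end{proof}

Now let $\Gamma$ be a wiggly quasicircle, and let $\psi=\varphi_{i,e}^{-1}$ on $\Omega_{i,e}$. For $g$ holomorphic off $\Gamma$ put
$$D_\gamma g=g'-\gamma g\,\psi''/\psi' .$$
This operator is unchanged if $\psi$ is followed by an affine map. Its local kernel consists of the multiples of $(\psi')^\gamma$.

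\begin{lem}\label{ehr}
For each $\eta>0$ there is $r_1>0$ with the following property. Let $|\gamma-\frac12|<r_1$, $x\in\Gamma$ and $r<r_1$. Let $U\in W^{1,2}(D(x,2r))$ be real and harmonic off $\Gamma$, and $g=\partial U$. Then
$$\iint_{D(x,r)\cap\{\delta\ge r/4\}}|g|^2\le\eta\iint_{D(x,2r)}|g|^2+\frac1{r_1}\iint_{D(x,2r)}\delta^2|D_\gamma g|^2 .$$
\end{lem}
\begin{proof}
Otherwise there are counterexamples with $r_1=1/n$ and left side equal to $1$. All three integrals are invariant under rescaling of $U$, so we may blow up. The Dirichlet integrals on $D(0,2)$ are bounded in terms of $\eta$. After subtracting constants, a subsequence converges to some $U$, weakly in $W^{1,2}(D(0,2))$ and locally uniformly off the limit curve $\Lambda$. The normalization gives $\partial U\not\equiv0$, and the last integral gives $D_{1/2}\partial U=0$.

On each component of $D(0,2)\setminus\Lambda$, therefore, $\partial U$ is a multiple of $(\psi_\pm')^{1/2}$, and on some component the multiple is not zero. Since $0\in\Lambda$, that component has a boundary point $x_0\in\Lambda\cap D(0,2)$. The point $x_0$ has small neighbourhoods that $\Lambda$ divides into exactly two pieces. This contradicts Lemma \ref{rigid}.
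\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\alpha=2s-1\in[\frac12,1)$ and $\gamma=1-\alpha/2$. In this proof constants do not depend on $\alpha$. Let $f\in\cH^s(\Gamma)$ be real, $U=\cP f$ and $g=\partial U$. The function $U$ is continuous and has finite Dirichlet integral off a quasicircle, so $U\in W^{1,2}_{\rm loc}(\C)$.

On either side put $k=(g\circ\varphi)(\varphi')^\gamma$, so that $k'=(\varphi')^{\gamma+1}(D_\gamma g)\circ\varphi$. Write $k=\sum_{n\ge0}a_nz^n$ on the interior disk and $k=\sum_{n\ge2}a_nz^{-n}$ on the exterior disk. Let $S=\sum|a_n|^2(n+1)^{\alpha-1}$. By Koebe's theorem and Parseval's formula,
\begin{align*}
\iint_\Omega|g|^2\delta^{-\alpha}&\approx\iint|k|^2\,\bigl|1-|z|\bigr|^{-\alpha}\gtrsim\frac S{1-\alpha},\\
\iint_\Omega|D_\gamma g|^2\delta^{2-\alpha}&\approx\iint|k'|^2\,\bigl|1-|z|\bigr|^{2-\alpha}\lesssim S .
\end{align*}
In the same way, the part of the first integral where $\delta\ge\rho$ is at most $C_\rho S$. Adding the two sides, we get
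\begin{equation}\label{small}
\|\delta D_\gamma g\|_{-\alpha}^2+\|g\chi_{\{\delta\ge\rho\}}\|_{-\alpha}^2\le C_\rho(1-\alpha)\|g\|_{-\alpha}^2 .
\end{equation}

Sum the inequality of Lemma \ref{ehr} over a maximal $r/2$-separated subset of $\Gamma$. For $\alpha$ close to $1$ and $r<r_1$ this gives
$$\iint_{r/4\le\delta<r/2}|g|^2\le C\eta\iint_{\delta<2r}|g|^2+\frac C{r_1}\iint_{\delta<2r}\delta^2|D_\gamma g|^2 .$$
Integrate against $r^{-\alpha-1}dr$ over $r<r_1$, and use \eqref{small} with $\rho=r_1/4$. We find
$$\|g\|_{-\alpha}^2\le\bigl(C\eta+C_\eta(1-\alpha)\bigr)\|g\|_{-\alpha}^2 .$$
Choose $\eta$ small, and then $\alpha$ close to $1$. It follows that $g=0$.
\end{proof}

\section{Douglas and Littlewood--Paley norms on chord-arc curves}

\subsection{The criterion}
Let $1<p<\infty$, $0<s<1$ and $a=(1-s)p-1$. Put
$$[f]^p=\iint_{\Gamma\times\Gamma}\frac{|f(z)-f(\zeta)|^p}{|z-\zeta|^{1+sp}}\,|dz||d\zeta| .$$

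\begin{theo}\label{Cp}
Let $\Omega$ be either side of a chord-arc curve $\Gamma$. The estimate
\begin{equation}\label{eq}
\iint_\Omega|\nabla\cP f|^p\delta^a\,dA\approx[f]^p\qquad(f\in D(\Gamma))
\end{equation}
holds if and only if \eqref{cond} holds. It holds for all chord-arc curves if and only if
\begin{equation}\label{univ}
B(1-sp)\le(1-s)p\qquad\text{and}\qquad B(1-(1-s)p')\le sp' .
\end{equation}
\end{theo}

\begin{proof}
We may assume that $\Omega$ is bounded. We use the weighted trace theorem. It states that
$$[V|_\Gamma]^p\lesssim\iint_\Omega|\nabla V|^p\delta^a$$
for $V\in C(\overline\Omega)$ locally Lipschitz in $\Omega$, and that every Lipschitz $f$ has a Lipschitz extension satisfying the reverse inequality. This is classical for the disk \cite{MR} and is bi-Lipschitz invariant; see also \cite{WZ2}. In particular the inequality $\gtrsim$ in \eqref{eq} always holds. If \eqref{cond} holds, the other inequality follows from \eqref{almost}.

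Conversely, assume \eqref{eq}. Let $g\in C_c^\infty(\Omega)$ and $V=g*\frac1{\pi\bar z}$, so that $\partial V=g$. Since $\Gamma$ is chord-arc and $-1<a<p-1$, the weight $\delta^a$ is in $A_p(\C)$. By \eqref{proj}, \eqref{eq}, the trace theorem and the weighted bound for the Beurling operator,
$$\iint_\Omega|P_\Omega g|^p\delta^a\lesssim[V|_\Gamma]^p\lesssim\iint_\Omega|\nabla V|^p\delta^a\lesssim\iint_\Omega|g|^p\delta^a .$$
Proposition \ref{berg} now gives \eqref{cond}.

For the last assertion, note that $b_\Omega(q)\le q$ and $B(q)\le q$ when $q\ge0$. So any inequality in \eqref{cond} or \eqref{univ} with a nonnegative argument holds automatically. For negative arguments, \eqref{univ} implies \eqref{cond} by Proposition \ref{uni}. If \eqref{univ} fails, Proposition \ref{ext} below provides a chord-arc domain for which \eqref{cond} fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
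The set $D(\Gamma)$ is dense in $H^s(\Gamma)$. For $s\le1/2$ it is dense in $\cH^s(\Gamma)$ by definition. For $s>1/2$ the trace theorem gives $\cH^s(\Gamma)\subset H^s(\Gamma)$, and convergence in $H^s(\Gamma)$ is uniform modulo constants. In both cases the spaces are equal exactly when \eqref{eq} holds on both sides with $p=2$. For $p=2$, conditions \eqref{cond} and \eqref{univ} read $|t|<\tau(\Omega)$ and $|t|\le\tau_0$.
\end{proof}

\begin{rem}\rm
On the line $s=1-1/p$ the weight disappears, and \eqref{univ} becomes $B(2-p)\le1$ and $B(2-p')\le1$. We have $B(-2)=1$ by \cite{OAI,BIPS}, and $B(q)\ge|q|-1$. Hence \eqref{almost}, with $a=0$, holds on all chord-arc domains exactly when $4/3\le p\le4$. In \cite{WZ2} this range was obtained for radial-Lipschitz domains.
\end{rem}

\subsection{Nearly extremal chord-arc curves}
Jones and Zinsmeister \cite{JZ} showed that $|\varphi'|$ may fail any given $A_p$ condition on a chord-arc domain. The following is a quantitative result in the same direction.

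\begin{prop}\label{ext}
If $q<0$ and $0<\alpha<B(q)$, there is a bounded chord-arc domain $\Omega'$ with $b_{\Omega'}(q)\ge\alpha$.
\end{prop}

\begin{proof}
Write $B=B(q)$. Choose $\eta>0$ so small that $B':=B-\eta-\theta>\alpha$, where $\theta=4\eta/B$. By (a) there is a map $\varphi$ onto a bounded quasidisk with $\beta_\varphi(q)>B-\eta$. We shall cut out a sawtooth subdomain that has chord-arc boundary and keeps most of this spectrum.

\smallskip\noindent\emph{Step 1: a sparse tree.} Put $m(J)=|J||\varphi'(z_J)|^q$. For a large integer $L$, consider the closed dyadic arcs of length $2^{-nL}$, said to be of level $n$. Each has $2^L$ children. By Proposition \ref{uni} and \eqref{qs} we can fix $L$ so that $1+4^{|q|}\le2^{L\eta}$ and the children $J$ of every $I$ satisfy
$$\sum m(J)\le2^{L(B+\eta)}m(I),\qquad\ell(J)\le\ell(I)/8 .$$
Call a child $J$ \emph{heavy} if $|\varphi'(z_J)|\le|\varphi'(z_I)|/4$, and \emph{light} otherwise. Then
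$$\sum_{\rm heavy}\ell(J)\le\ell(I)/4,\qquad\sum_{\rm light}m(J)\le4^{|q|}m(I).$$

Let $e(I)=\limsup_n\frac1{nL}\log_2\sum m(J)$, where the sum is over the arcs $J\subset I$ of level $n$. Then $e(\T)=\beta_\varphi(q)$, and $e(I)$ is the maximum of $e$ over the children of $I$. So there are nested arcs $I_j$ of level $j$ with $e(I_j)>B-\eta$.

Fix $j$. For $J\subset I_j$ of level $n$, let $N(J)$ be the number of light steps from $I_j$ down to $J$. By induction,
$$\sum_Jm(J)2^{LBN(J)}\le m(I_j)\bigl(2^{L(B+\eta)}+4^{|q|}2^{LB}\bigr)^{n-j}\le m(I_j)2^{nL(B+2\eta)} .$$
The arcs with $N(J)>\theta n$ thus have total mass at most $m(I_j)2^{nL(B-2\eta)}$. Since $e(I_j)>B-\eta$, there is $n=n(j)>j$ with
\begin{equation}\label{mass}
\sum_Jm(J)2^{-LN(J)}\ge2^{nLB'} .
\end{equation}
Work upwards from level $n$ to $I_j$. For each arc keep all its heavy children and, if it has light children, the one below which the retained mass of level $n$ is largest. That child carries at least the fraction $2^{-L}$ of the mass retained below all the light children. By induction, the mass of level $n$ retained below $I_j$ is at least the left side of \eqref{mass}.

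Put $j_1=0$ and $j_{k+1}=n(j_k)$. For an arc $I$ whose level lies in $[j_k,j_{k+1})$, select all heavy children and one light child, if there is one. If $I\subset I_{j_k}$, use the choice just made for $j=j_k$. If $I=I_j$, select $I_{j+1}$ as well. Let $\mathcal T$ be the family of arcs reached from $\T$ through selected children.

Every arc has a selected child, and the values of $\ell$ on the selected children of $I$ add up to at most $\ell(I)/2$. Hence
\begin{equation}\label{tree}
\sum_{J\in\mathcal T,\ J\subset I}\ell(J)\le2\ell(I)\quad(I\in\mathcal T),\qquad\quad
\sum_{J\in\mathcal T\text{ of level }j_k}m(J)\ge2^{j_kLB'}\quad(k\ge2).
\end{equation}
Let $E$ be the compact set of points that lie in an arc of $\mathcal T$ at every level. Each arc of $\mathcal T$ meets $E$, and $\varphi(E)$ has zero length by \eqref{qs} and \eqref{tree}.

\smallskip\noindent\emph{Step 2: the domain.} For small $\eps>0$ put
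$$G_E=\{r\zeta:\ \zeta\in\T,\ 0\le r<1-\eps\,d(\zeta,E)\},\qquad\Omega'=\varphi(G_E).$$
The curve $\partial G_E$ is a Lipschitz graph in polar coordinates, so $\Omega'$ is a quasidisk. To see that it is chord-arc, it suffices to show that the length of $\varphi(\sigma)$ is $\lesssim\diam\varphi(\sigma)$ for each subarc $\sigma$ of $\partial G_E$. Constants may now depend on $\eps$ and $L$.

Let $\rho=\diam\sigma$, and note that $1-|z|\approx d(z,E)$ on $\partial G_E$. If $\rho\le d(\sigma,E)$, then $\sigma$ has bounded hyperbolic diameter in $\D$, and Koebe's theorem gives the estimate.

Otherwise attach to each $z\in\sigma\setminus E$ an arc $J\in\mathcal T$ with $|J|\approx d(z,E)\le2\rho$ that contains a point of $E$ nearest to $z$. Then $z$ lies within bounded hyperbolic distance of $z_J$. So the points attached to $J$ have an image of length $\lesssim\ell(J)$. All these arcs descend from boundedly many $I\in\mathcal T$ with $|I|\approx\rho$ and $d(I,\sigma)\lesssim\rho$. By \eqref{tree} and quasisymmetry, the length of $\varphi(\sigma)$ is $\lesssim\sum\ell(I)\lesssim\diam\varphi(\sigma)$.

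\smallskip\noindent\emph{Step 3: its spectrum.} Let $\Psi:\D\to G_E$ be conformal with $\Psi(0)=0$, and $\Phi=\varphi\circ\Psi$. For $J\in\mathcal T$ choose $\zeta\in J\cap E$. The domain $G_E$ contains $G_{\{\zeta\}}$, whose boundary is smooth except for a corner of angle $\pi-2\arctan\eps$ at $\zeta$. The point $z_J$ lies in a fixed Stolz angle at $\zeta$, well inside this corner. Comparing Green functions with pole at $0$, we see that $w_J=\Psi^{-1}(z_J)$ satisfies
$$1-|w_J|\gtrsim|J|^{\pi/(\pi-2\arctan\eps)}\ge|J|^{1+\eps}.$$
By the Schwarz lemma the points $w_J$ are hyperbolically separated, and $(1-|w_J|)|\Phi'(w_J)|\lesssim\ell(J)$. Since $q<0$,
$$\iint_\D|\Phi'|^q(1-|w|)^{\alpha-1}dA\gtrsim\sum_{J\in\mathcal T}\ell(J)^q(1-|w_J|)^{\alpha+1-q}\gtrsim\sum_{J\in\mathcal T}m(J)|J|^{\alpha+\eps(\alpha+1-q)} .$$
Choose $\eps$ so that the last exponent is at most $B'$. The series then diverges by \eqref{tree}. Hence $b_{\Omega'}(q)\ge\beta_\Phi(q)\ge\alpha$.
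\end{proof}

\end{document}
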